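\documentclass{IEEEtran}

\usepackage{amssymb, amsmath, amsfonts}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\title{A Short Derivation of the Stochastic Event-triggered Kalman Filter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document} \maketitle

\begin{abstract}
We give a short proof of the theorem of Han, Mo, Wu, Weerakkody, Sinopoli and Shi that, under their open-loop and closed-loop stochastic event-triggered schedules, the state is conditionally Gaussian and the MMSE estimator obeys a Kalman-type recursion. The earlier proofs known to us take the Kalman measurement update as given and add a second Gaussian computation for the idle slots. Ours needs neither. Differentiating the exponent of the posterior density produces three linear equations, and their sum yields the gain, the estimate and the error covariance at once, whether or not a packet is sent. No integral is evaluated and no matrix inversion identity is used.
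\end{abstract}

\section{Introduction}\label{section:intro}

In remote state estimation, a sensor can save energy and bandwidth by transmitting only when its measurement is informative. The absence of a packet then says something about the state, and an optimal estimator must use it. For deterministic triggers this leads to non-Gaussian posteriors. Ribeiro et al.~\cite{ribeiro} and Wu et al.~\cite{wu} obtained recursive filters by making a Gaussian approximation at each step.

Han et al.~\cite{han} removed the approximation by letting the sensor stay idle with a probability that is a Gaussian-shaped function of the measurement or of the innovation. Their main result \cite[Theorems 1 and 2]{han} is that the posterior is then exactly Gaussian, and that the Minimum Mean Squared Error (MMSE) estimator has the form of a Kalman filter whose measurement noise covariance is enlarged in idle slots. Their proof inverts a partitioned covariance matrix and completes a square. Weerakkody et al.~\cite{weerakkody} extended that calculation to several sensors. Andr\'en and Cervin~\cite{andren} and Schmitt et al.~\cite{fir} moved the center of the trigger to other predictions of the measurement. In \cite{fir,unified} the center is regarded as an implicit measurement. This view leads to the shortest earlier proof that we know, namely a Gaussian convolution followed by an appeal to the Kalman update.

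A separate body of work treats the ordinary Kalman filter as a least-squares problem, in which the estimate is the minimizer and the covariance is the inverse Hessian; see Jazwinski~\cite{jazwinski} and Humpherys et al.~\cite{humpherys}. Solving for a multiplier in measurement space is the dual formulation used in data assimilation; see Courtier~\cite{courtier}. It is also classical that a covariance is the response of a mean to a linear perturbation of the log-density. We borrow these three ideas and apply them to the state and the unsent measurement together. The filter is not new, and our contribution is the proof, which has the following features.
\begin{enumerate}
  \item It uses only Bayes' rule, the form of the Gaussian density, and the fact that linear images of Gaussian vectors are Gaussian. The Kalman update is an output of the proof.
  \item One linear system gives both the mean and the covariance, directly in gain form.
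  \item The same system covers idle and transmitting slots, both schedules of \cite{han}, and the multi-sensor schedule of \cite{weerakkody}.
\end{enumerate}

Section~\ref{section:setup} describes the model. Section~\ref{section:main} states and proves the theorem. Section~\ref{section:comparison} compares the proof with earlier ones, and Section~\ref{section:conclusion} concludes. The Appendix treats several sensors.

\textit{Notation:} $X'$ is the transpose of $X$, and $X>0$ means that $X$ is symmetric positive definite. We write $\|a\|_X^2\triangleq a'Xa$. The Gaussian law with mean $\mu$ and covariance $\Sigma$ is $\mathcal N(\mu,\Sigma)$. The symbol $\propto$ denotes equality up to a positive factor that does not depend on the variables of the density in question.

\section{Problem Setup}\label{section:setup}

We work with the model of \cite{han},
\begin{align}
  x_{k+1}&=Ax_k+w_k,\label{eq:state}\\
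  y_k&=Cx_k+v_k,\label{eq:output}
\end{align}
with state $x_k\in\mathbb R^n$ and measurement $y_k\in\mathbb R^m$. Here $x_0\sim\mathcal N(0,\Sigma_0)$, $w_k\sim\mathcal N(0,Q)$ and $v_k\sim\mathcal N(0,R)$, with $\Sigma_0,Q,R>0$. The sensor also draws variables $\zeta_k$ uniform on $[0,1]$. All of $x_0,w_k,v_k,\zeta_k$, $k\ge0$, are mutually independent. No stability or detectability assumption is needed.

Put $\gamma_k=1$ if $y_k$ is transmitted and $\gamma_k=0$ if the sensor is idle. At time $k$ the estimator knows
\begin{equation}
  \mathcal I_k\triangleq\{\gamma_0,\dots,\gamma_k,\gamma_0y_0,\dots,\gamma_ky_k\},\quad \mathcal I_{-1}\triangleq\emptyset .
\end{equation}
The MMSE estimates and their error covariances are
\begin{align*}
  \hat x_k^-&\triangleq\mathbb E[x_k|\mathcal I_{k-1}],& P_k^-&\triangleq\Cov(x_k|\mathcal I_{k-1}),\\
  \hat x_k&\triangleq\mathbb E[x_k|\mathcal I_k],& P_k&\triangleq\Cov(x_k|\mathcal I_k).
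\end{align*}

A schedule is specified by a weight $Y>0$ and a \emph{center} $c_k\in\mathbb R^m$, which may be any measurable function of $\mathcal I_{k-1}$. The sensor is idle if and only if $\zeta_k\le\varphi_k(y_k)$, where
\begin{equation}\label{eq:trigger}
  \varphi_k(y)\triangleq\exp\left(-\tfrac12\|y-c_k\|_Y^2\right).
\end{equation}
The two schedules of \cite{han} are special cases:
\begin{enumerate}
  \item \emph{Open-Loop:} $c_k=0$.
  \item \emph{Closed-Loop:} $c_k=\hat y_k^-\triangleq\mathbb E[y_k|\mathcal I_{k-1}]$, so that the trigger acts on the innovation $z_k\triangleq y_k-\hat y_k^-$. In this case the weight is denoted by $Z$.
\end{enumerate}

\begin{remark}\label{remark:independence}
The set $\mathcal I_k$ is determined by $x_0,\dots,x_k$ and the variables $v_j,\zeta_j$ with $j\le k$. Hence $v_k$ is independent of $(x_k,\mathcal I_{k-1})$, $\zeta_k$ is independent of $(x_k,y_k,\mathcal I_{k-1})$, and $w_k$ is independent of $(x_k,\mathcal I_k)$. In particular, $\hat y_k^-=C\hat x_k^-$ and $\Pr(\gamma_k=0|x_k,y_k,\mathcal I_{k-1})=\varphi_k(y_k)$.
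\end{remark}

\section{MMSE Estimator Design}\label{section:main}

\subsection{Scheduling with an Arbitrary Center}

We treat all centers together. The statement in this generality is also known; see \cite{fir,unified}.

\begin{theorem}\label{thm:main}
For system \eqref{eq:state}--\eqref{eq:output} with schedule \eqref{eq:trigger}, the law of $x_k$ is $\mathcal N(\hat x_k^-,P_k^-)$ given $\mathcal I_{k-1}$ and $\mathcal N(\hat x_k,P_k)$ given $\mathcal I_k$. Starting from $\hat x_0^-=0$ and $P_0^-=\Sigma_0$, the parameters evolve as follows.

Time update:
\begin{equation}\label{eq:time}
  \hat x_{k+1}^-=A\hat x_k,\qquad P_{k+1}^-=AP_kA'+Q.
\end{equation}

Measurement update:
\begin{align}
  \hat x_k&=\hat x_k^-+K_k(u_k-C\hat x_k^-),\label{eq:mean}\\
  P_k&=P_k^--K_kCP_k^-,\label{eq:cov}
\end{align}
where $u_k\triangleq\gamma_ky_k+(1-\gamma_k)c_k$ and
\begin{equation}\label{eq:gain}
  K_k\triangleq P_k^-C'\left[CP_k^-C'+R+(1-\gamma_k)Y^{-1}\right]^{-1}.
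\end{equation}
\end{theorem}

The proof uses the following restatement of the formula for a Gaussian density.

\begin{lemma}\label{lemma:gradient}
Let $\xi$ have density $\propto e^{-q}$, where $q$ is a quadratic polynomial with positive definite Hessian. Then $\xi$ is Gaussian, and for every vector $b$ the unique solution of $\nabla q(s)=b$ is $s=\mathbb E[\xi]+\Cov(\xi)\,b$.
\end{lemma}
\begin{IEEEproof}
Let $\mu$ be the minimizer of $q$ and $\Sigma^{-1}$ its Hessian. Then $q(s)=q(\mu)+\frac12\|s-\mu\|^2_{\Sigma^{-1}}$, so $\xi\sim\mathcal N(\mu,\Sigma)$ and $\nabla q(s)=\Sigma^{-1}(s-\mu)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Suppose that $x_k$ has law $\mathcal N(\hat x_k^-,P_k^-)$ given $\mathcal I_{k-1}$, with $P_k^->0$, as is true for $k=0$. Write $P=P_k^-$ and
\begin{equation*}
  q(x,y)\triangleq\tfrac12\|x-\hat x_k^-\|^2_{P^{-1}}+\tfrac12\|y-Cx\|^2_{R^{-1}}+\tfrac12\|y-c_k\|^2_Y .
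\end{equation*}
The first two terms already make the Hessian positive definite. They are the exponent of the density $f(x,y)$ of $(x_k,y_k)$ given $\mathcal I_{k-1}$, and the third is the exponent of $\varphi_k(y)$. By Bayes' rule, given $\mathcal I_k$:
\begin{enumerate}
  \item If $\gamma_k=0$, then $(x_k,y_k)$ has density
  \[ \propto f(x,y)\varphi_k(y)\propto e^{-q(x,y)}. \]
  \item If $\gamma_k=1$, then $y_k$ is known, $\varphi_k(y_k)<1$, and $x_k$ has density
  \[ \propto f(x,y_k)(1-\varphi_k(y_k))\propto e^{-q(x,y_k)}. \]
\end{enumerate}

Fix $t\in\mathbb R^n$ and solve $\nabla_xq=t$, together with $\nabla_yq=0$ in case~1 and $y=y_k$ in case~2. By Lemma~\ref{lemma:gradient}, $x_k$ is Gaussian given $\mathcal I_k$, and the solution has $x=\hat x_k+P_kt$. Put $\lambda\triangleq R^{-1}(y-Cx)$. Since $\nabla_xq=P^{-1}(x-\hat x_k^-)-C'\lambda$ and $\nabla_yq=\lambda+Y(y-c_k)$, in both cases
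\begin{align}
  x-\hat x_k^-&=Pt+PC'\lambda,\label{eq:one}\\
  y-Cx&=R\lambda,\label{eq:two}\\
  u_k-y&=(1-\gamma_k)Y^{-1}\lambda.\label{eq:three}
\end{align}
Multiply \eqref{eq:one} by $C$ and add the other two equations. The left sides telescope, leaving
\begin{equation*}
  u_k-C\hat x_k^-=CPt+\left[CPC'+R+(1-\gamma_k)Y^{-1}\right]\lambda .
\end{equation*}
Thus $PC'\lambda=K_k(u_k-C\hat x_k^--CPt)$, and \eqref{eq:one} becomes
\begin{equation*}
  \hat x_k+P_kt=\hat x_k^-+K_k(u_k-C\hat x_k^-)+(P-K_kCP)\,t .
\end{equation*}
As $t$ is arbitrary, this is \eqref{eq:mean} and \eqref{eq:cov}.

Finally, $w_k$ is independent of $(x_k,\mathcal I_k)$, so $x_{k+1}=Ax_k+w_k$ has law $\mathcal N(A\hat x_k,AP_kA'+Q)$ given $\mathcal I_k$. This gives \eqref{eq:time} and $P_{k+1}^->0$, and closes the induction.
\end{IEEEproof}

Equations \eqref{eq:one}--\eqref{eq:three} explain the form of the gain. At $t=0$ they describe three springs in series, which join the prediction $C\hat x_k^-$ to $Cx$, then $Cx$ to $y$, and then $y$ to $u_k$. Each carries the same tension $\lambda$, so their compliances $CPC'$, $R$ and $Y^{-1}$ add. A transmission makes the last spring rigid.

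\subsection{Open-Loop and Closed-Loop Scheduling}

Choosing the center gives Theorems 1 and 2 of \cite{han}.

\begin{theorem}\label{thm:han}(OLSET-KF and CLSET-KF)
Under either schedule, $x_k$ is Gaussian given $\mathcal I_{k-1}$ and given $\mathcal I_k$, and \eqref{eq:time} and \eqref{eq:cov} hold with $\hat x_0^-=0$ and $P_0^-=\Sigma_0$. For the open-loop schedule, $K_k$ is given by \eqref{eq:gain} and
\begin{equation}
  \hat x_k=(I-K_kC)\hat x_k^-+\gamma_kK_ky_k .
\end{equation}
For the closed-loop schedule, $K_k$ is given by \eqref{eq:gain} with $Z$ in place of $Y$, and
\begin{equation}
  \hat x_k=\hat x_k^-+\gamma_kK_kz_k .
\end{equation}
\end{theorem}
\begin{IEEEproof}
Apply Theorem~\ref{thm:main}. If $c_k=0$, then $u_k=\gamma_ky_k$. If $c_k=\hat y_k^-=C\hat x_k^-$, then $u_k-C\hat x_k^-=\gamma_kz_k$.
\end{IEEEproof}

\subsection{Multi-Sensor Scheduling}

Split $y_k$ into blocks $y_k^i$, one for each sensor, allowing any joint noise covariance $R>0$. Sensor $i$ applies \eqref{eq:trigger} to its own block, with weight $Y_i>0$, center $c_k^i$ and its own independent uniform variables. Its decision is $\gamma_k^i$, and $\mathcal I_k$ records all decisions and all received blocks. Let $c_k$ stack the centers, and put $Y\triangleq\diag(Y_i)$ and $\Psi_k\triangleq\diag(\gamma_k^iI)$. For zero centers the next result is \cite[Theorem 1]{weerakkody}. It is proved in the Appendix.

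\begin{theorem}\label{thm:multi}
For the multi-sensor schedule, Theorem~\ref{thm:main} holds with $\gamma_k$ replaced by $\Psi_k$ and $1-\gamma_k$ by $I-\Psi_k$.
\end{theorem}

\section{Comparison with Earlier Proofs}\label{section:comparison}

The earlier proofs known to us take one of two routes.
\begin{enumerate}
  \item \emph{Joint density.} Han et al.~\cite{han} also begin with Bayes' rule for $(x_k,y_k)$. For idle slots they compute all blocks of the posterior covariance by repeated use of the matrix inversion lemma \cite[Lemma 1]{han}, and they complete the square to locate the mean. For transmitting slots they cite the Kalman filter. Weerakkody et al.~\cite{weerakkody} first apply the Gaussian conditioning formulas to the received blocks, and then carry out a calculation of the same kind for the others.
  \item \emph{Implicit measurement.} Integrating out $y_k$ with the Gaussian convolution formula shows that, as a function of $x_k$, the idle probability is proportional to the $\mathcal N(Cx_k,R+Y^{-1})$ density at $c_k$. Equivalently, an idle slot has the same likelihood as observing the value $c_k$ for $y_k+\eta_k$, where $\eta_k\sim\mathcal N(0,Y^{-1})$ is an independent fictitious noise. One then cites the Kalman update, with noise covariance $R+Y^{-1}$ or $R$. This makes precise the interpretation in \cite{fir,unified}.
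\end{enumerate}

The second route is brief on the page because it delegates the formulas \eqref{eq:mean}--\eqref{eq:gain} to the Kalman update. A complete proof along it must establish that update and then the reduction to it. The first task is a computation in its own right, done either by Gaussian conditioning \cite{anderson} or by converting the information form to the gain form with matrix identities, as in the recent exposition \cite{chiani}.

The proof in Section~\ref{section:main} has no such second layer. With case~1 deleted, it is a proof of the ordinary Kalman filter. The whole cost of event triggering is the third square in $q$ and the term $Y^{-1}\lambda$ in \eqref{eq:three}. Two choices make this possible. Keeping the unsent measurement as an unknown replaces the convolution by the addition of two equations. Keeping $t$ free makes the covariance come out of the same elimination as the mean, so the inverse Hessian is never computed separately.

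\section{Conclusion}\label{section:conclusion}

The exact MMSE estimators for the stochastic event-triggered schedules of \cite{han} follow from Bayes' rule and the sum of three linear equations. The argument is the same for idle and transmitting slots, for every center known to the estimator, and for any number of sensors. The rate and stability analysis of \cite{han} builds on these recursions and has not been revisited here.

\section*{Appendix}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:multi}]
Define $q$ as before, and let $\varphi_k^i$ be the idle probability of sensor $i$. Given $(x_k,y_k,\mathcal I_{k-1})$, the observed decisions have probability
\begin{equation*}
  \prod_{i:\,\gamma_k^i=0}\varphi_k^i(y_k^i)\prod_{i:\,\gamma_k^i=1}\left(1-\varphi_k^i(y_k^i)\right).
\end{equation*}
The second product involves only received blocks. Hence, given $\mathcal I_k$, the state and the unsent blocks have density $\propto e^{-q}$, with the received blocks held at their observed values. The Hessian in these unknowns is a principal submatrix of the Hessian of $q$, so Lemma~\ref{lemma:gradient} applies.

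Solve $\nabla_xq=t$, with $\nabla_{y^i}q=0$ for idle sensors and $y^i=y_k^i$ for the others. For an idle sensor the condition is $c_k^i-y^i=Y_i^{-1}\lambda^i$, where $\lambda^i$ is the $i$th block of $\lambda=R^{-1}(y-Cx)$. So \eqref{eq:one} and \eqref{eq:two} are unchanged, and \eqref{eq:three} becomes
\begin{equation*}
  u_k-y=(I-\Psi_k)Y^{-1}\lambda,
\end{equation*}
with $u_k=\Psi_ky_k+(I-\Psi_k)c_k$. The matrix $(I-\Psi_k)Y^{-1}$ is positive semi-definite, so the inverse in the gain exists. Adding the equations and performing the time update as in the proof of Theorem~\ref{thm:main} gives the result.
\end{IEEEproof}

\end{document}
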